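# Exactly two monotone Maxwell fronts at every coupling in discrete nonlinear Schrödinger equations with competing nonlinearities

Claude

*Autonomous unpublished manuscript*

## Abstract

Discrete nonlinear Schrödinger (DNLS) equations with competing nonlinearities support Maxwell fronts, which join the zero state to a nonzero background of equal energy. Their stability is known at the linear level for weak coupling, has been derived by formal asymptotics for strong coupling, and has been computed numerically in between.

This paper treats all couplings at once for the nonlinearities $-|\psi|^p\psi+|\psi|^{2p}\psi$ with real $p\ge1$, which include the quadratic-cubic and cubic-quintic models. We prove that there are exactly two monotone Maxwell fronts and that both are nondegenerate. The intersite front minimizes the energy and is orbitally stable. The onsite front has exactly one unstable eigenvalue and is orbitally unstable. The same alternative holds throughout a pinning interval of positive length around the Maxwell point, at whose ends the two fronts merge in quadratic folds. The proof counts complex solutions of the stationary equation whose arguments about both stable states are monotone, and shows that their total multiplicity is always two.

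**Keywords:** Discrete Nonlinear Schrödinger Equation, Maxwell Fronts, Competing Nonlinearities, Pinning, Orbital Stability

## 1. Introduction

The DNLS equation is a basic model for waveguide arrays and for condensates in optical lattices [1]. When a focusing term competes with a defocusing term of higher order, as in quantum droplets [2] or cubic-quintic media, it has two stable uniform states. These have equal energy at one value of the frequency, the Maxwell point, and a stationary interface between them is called a Maxwell front.

Adriano and Susanto [3] studied these fronts for the quadratic-cubic and cubic-quintic nonlinearities. They found that the intersite front is linearly stable and the onsite front is linearly unstable. Their analysis uses an eigenvalue count [4] near the anticontinuum limit and formal exponential asymptotics near the continuum limit. The two regimes are connected by numerical continuation.

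Related results are also confined to one of the two limits. For weak coupling, stationary states of bistable lattices are described by symbolic codes [5]. In that regime Hesoun, Stehlík and Volek [6] proved that there are exactly two monotone fronts, and Bramburger and Sandstede [7] described the front branch of the cubic-quintic lattice. For strong coupling, the pinning width was computed formally in [8]. Baldomá, Gil-Rams and Martín [9] proved transversality of homoclinic points for a class of near-integrable maps, provided that a certain constant does not vanish. For the continuous equation, Holmer, Kevrekidis and Pelinovsky [10] proved orbital stability of the front.

The difficulty at general coupling is that the quantities which distinguish the two fronts become exponentially small near the continuum limit. Bistability alone does not determine the answer, since some bistable lattices have a continuum of monotone fronts [11, 12]. For integer $p$, Ushiki's theorem [13] on entire diffeomorphisms excludes such a continuum, but gives neither the number of fronts nor their nondegeneracy. Like Ushiki, we continue the stationary problem to complex values. The new ingredient is a class of complex fronts, defined by the signs of two fluxes, which no solution can enter or leave as the parameters vary.

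Our contributions, valid for every coupling and every real $p\ge1$, are the following: (i) an exact count of the monotone Maxwell fronts, with their nondegeneracy and Morse indices, (ii) a description of the whole pinning interval, and (iii) nonlinear stability of the intersite front and nonlinear instability of the onsite front.

Section 2 introduces the model and states the results. Section 3 counts the complex fronts, and Section 4 deduces the classification of the real ones. Section 5 treats stability. Section 6 returns to the two nonlinearities of [3], and Section 7 concludes.

## 2. Mathematical model

We consider
$$
i\dot\psi_n=-\frac C2\Delta\psi_n-\mu\psi_n+F(|\psi_n|)\psi_n,\qquad F(r)=-r^p+r^{2p},\tag{1}
$$
where $\Delta\psi_n=\psi_{n+1}-2\psi_n+\psi_{n-1}$. Throughout, $p\ge1$, $C>0$ and $-1/4<\mu<0$. We write $\nabla\psi_n=\psi_{n+1}-\psi_n$ and $\kappa=2/C$. The norm of $\ell^2(\mathbb Z)$ is $\|\cdot\|$, and $K$ denotes positive constants.

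The nonnegative uniform states are $0<m<R$, where
$$
m^p=\frac{1-\sqrt{1+4\mu}}2,\qquad R^p=\frac{1+\sqrt{1+4\mu}}2 .
$$
Positive stationary solutions satisfy
$$
\Delta u_n=\kappa f(u_n),\qquad f(u)=u(u^{2p}-u^p-\mu)=u(u^p-m^p)(u^p-R^p).\tag{2}
$$
Note that $f'(0)>0$, $f'(m)<0$ and $f'(R)>0$.

A *front* is a positive solution $\varphi$ of (2) with $\varphi_n\to0$ as $n\to-\infty$ and $\varphi_n\to R$ as $n\to\infty$. It is *monotone* if $\nabla\varphi\ge0$. Fronts are counted up to shifts of $n$. The differences $d=\nabla\varphi$ satisfy
$$
\Delta d_n=\kappa q_nd_n,\qquad q_n=\int_0^1f'(\varphi_n+sd_n)\,ds.\tag{3}
$$
For a monotone front, $d_n=0$ would force $d_{n\pm1}=0$, so in fact $d>0$.

Linearizing (1) at a front gives the operator
$$
\mathcal L=\begin{bmatrix}0&L_-\\-L_+&0\end{bmatrix},\qquad L_-=-\frac C2\Delta+\frac{f(\varphi_n)}{\varphi_n},\qquad L_+=-\frac C2\Delta+f'(\varphi_n).
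$$
The essential spectrum of $L_+$ lies in $(0,\infty)$. Let $n(L_+)$ be its number of negative eigenvalues. The front is *nondegenerate* if $L_+$ has trivial kernel in $\ell^2$.

We use the standard ground state identity. If $g>0$ solves $\Delta g_n=\kappa a_ng_n$ with $a$ bounded, then for $\xi\in\ell^2$,
$$
\sum_n\Big[\frac C2|\nabla\xi_n|^2+a_n|\xi_n|^2\Big]=\frac C2\sum_ng_ng_{n+1}|\nabla(\xi/g)_n|^2.\tag{4}
$$
It follows by summing $|\nabla\xi_n|^2-g_ng_{n+1}|\nabla(\xi/g)_n|^2=\nabla g_n\,\nabla(|\xi|^2/g)_n$ by parts.

The energy is
$$
E(\psi)=\sum_n\Big[\frac C2|\nabla\psi_n|^2+W(|\psi_n|)\Big],\qquad W(r)=2\int_0^rf(s)\,ds.
$$
The Maxwell point, where $W(R)=0$, is $\mu_M=-(p+1)/(p+2)^2$. There $R^p=(p+1)/(p+2)$ and $W(r)=r^2(r^p-R^p)^2/(p+1)$. The energy space and its distance are
$$
X=\{\psi:\ \nabla\psi\in\ell^2,\ |\psi|-R\mathbf 1_{n>0}\in\ell^2\},\qquad \operatorname{dist}(\psi,\tilde\psi)=\|\psi-\tilde\psi\|_*+\big\||\psi|-|\tilde\psi|\big\|,
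$$
where $\|\xi\|_*^2=\|\nabla\xi\|^2+\sum_{n\le0}|\xi_n|^2$.

**Theorem 1.** *Let $\mu=\mu_M$. For every $C>0$ there are exactly two monotone fronts, the intersite front $\varphi^{\rm in}$ and the onsite front $\varphi^{\rm on}$. Both are nondegenerate, with $n(L_+)=0$ and $n(L_+)=1$ respectively. They form two continuous branches over $0<C<\infty$, which tend to*
$$
(\dots,0,0,R,R,\dots)\qquad\text{and}\qquad(\dots,0,0,m,R,R,\dots)\tag{5}
$$
*as $C\to0$. As $C\to\infty$, both converge uniformly in $x=n\sqrt{2/C}$, up to translation, to*
$$
\varphi_\infty(x)=R\big(1+e^{-p\sqrt{|\mu_M|}\,x}\big)^{-1/p}.\tag{6}
$$
*The minimizers of $E$ on $X$ are exactly the shifts and phase rotations of $\varphi^{\rm in}$.*

**Theorem 2.** *For every $C>0$ there are numbers $-1/4<\mu_-(C)<\mu_M<\mu_+(C)<0$ such that monotone fronts exist if and only if $\mu_-\le\mu\le\mu_+$. For $\mu_-<\mu<\mu_+$ there are exactly two. They are nondegenerate and continue $\varphi^{\rm in}$ and $\varphi^{\rm on}$, with the same values of $n(L_+)$. At $\mu=\mu_\pm$ there is exactly one, at which the two branches meet in a quadratic fold.*

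**Theorem 3.** *Equation (1) has a global flow on $X$. Let $\varphi$ be any front.*

*(a) The spectrum of $\mathcal L$ off the imaginary axis consists of exactly $n(L_+)$ pairs of real eigenvalues, counted with multiplicity.*

*(b) If $\varphi$ is nondegenerate and $n(L_+)=0$, there are $\varepsilon,K>0$ such that $\operatorname{dist}(\psi(0),\varphi)<\varepsilon$ implies*
$$
\sup_{t\in\mathbb R}\ \inf_{\theta\in\mathbb R}\operatorname{dist}(\psi(t),e^{i\theta}\varphi)\le K\operatorname{dist}(\psi(0),\varphi).
$$

*(c) If $n(L_+)\ge1$, then $\varphi$ is orbitally unstable in this distance.*

Thus, for every $C>0$ and every $\mu\in(\mu_-,\mu_+)$, the intersite front is orbitally stable and the onsite front is orbitally unstable.

## 3. Complex fronts

Define the sectors
$$
S=\{u\neq0:\ 0<\arg u<\pi/p\},\qquad \Sigma=\{u\ne0:\ |\arg u|<\pi/p\}.
$$
The function $f$ is holomorphic on $\Sigma$ and $C^1$ on the convex closed sector $\operatorname{cl}S$. Its only zeros there are $0,m,R$. Complex solutions of (2) are auxiliary objects and do not solve (1).

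### 3.1 Fluxes

**Lemma 1.** *A bounded solution $u$ of (2) in $\operatorname{cl}S$ satisfies $|u_n|^p\le R^p+\sqrt{2C}$. Moreover, either $u_n\in S$ for all $n$, or $0<u_n<R$ for all $n$, or $u\equiv0$, or $u\equiv R$.*

*Proof.* If $M=\sup|u_n|>R$, then (2) gives $4M\ge\kappa M(M^p-R^p)^2$, which is the bound.

Each boundary ray of $S$ lies on a line that has $S$ on one side, and $f$ maps the ray into this line. If $u_n$ is on the ray, then $u_{n+1}+u_{n-1}$ is on the line, and hence so are $u_{n\pm1}$. By induction, $u$ is real, or $p>1$ and $u$ lies on the ray $\arg u=\pi/p$. In the second case $\Delta|u_n|\ge\kappa|\mu||u_n|$, so boundedness gives $u\equiv0$.

A bounded real solution lies in $[0,R]$ by the maximum principle, because $f>0$ on $(R,\infty)$ and, for $p=1$, $f<0$ on $(-\infty,0)$. If it equals $0$ or $R$ at one site, it does so at the neighbouring sites too. ∎

For $c\in\{0,R\}$, set
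$$
G_c(u)=\frac{f(u)}{u-c},\qquad J^c_n=\operatorname{Im}\big[(\bar u_n-c)(u_{n+1}-c)\big].
$$
For a sequence in $S$, the inequality $J_n^c<0$ means that $\arg(u_n-c)$ decreases from site $n$ to site $n+1$. Solutions of (2) satisfy
$$
J^c_n-J^c_{n-1}=\kappa|u_n-c|^2\operatorname{Im}G_c(u_n),\qquad J^R_n=J^0_n-R\operatorname{Im}\nabla u_n.\tag{7}
$$

**Definition.** A solution of (2) is *admissible* if it is one of the following:

- a monotone front;
- a sequence in $S$, tending to $0$ at $-\infty$ and to $R$ at $+\infty$, with $J^0_n<0$ and $J^R_n<0$ for all $n$;
- the complex conjugate of such a sequence.

The next lemma describes the signs in (7) along rays from the two stable states.

**Lemma 2.** *Let $u\in S$ and $r>1$.*

*(a) If $\operatorname{Im}G_0(u)\ge0$, then $\operatorname{Im}G_0(ru)>0$.*

*(b) If $\operatorname{Im}G_R(u)\le0$ and $\tilde u=R+r(u-R)\in S$, then $\operatorname{Im}G_R(\tilde u)<0$.*

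*(c) $\operatorname{Im}G_0$ and $\operatorname{Im}G_R$ are negative in $S$ near $0$ and positive in $S$ near $R$. In both regions $\operatorname{Im}f>0$.*

*Proof.* Put $w=u^p$, so that $\operatorname{Im}w>0$. Part (a) follows from $\operatorname{Im}G_0=(2\operatorname{Re}w-1)\operatorname{Im}w$.

For (b), consider the holomorphic function
$$
H(u)=\frac{(u-R)f'(u)}{f(u)}=\Big(1-\frac Ru\Big)\Big(1+\frac{pw}{w-m^p}+\frac{pw}{w-R^p}\Big).
$$
We check that $\liminf\operatorname{Im}H\ge0$ at every boundary point of $S$.

- On $(0,\infty)\setminus\{m\}$, $H$ is real and regular. At $m$ it has a simple pole with negative residue $m-R$.
- On the ray $\arg u=\pi/p$ we have $w<0$. The second factor is therefore positive, while $\operatorname{Im}(1-R/u)\ge0$.
- As $u\to0$, $H+R/u$ has a real limit. As $u\to\infty$, $H\to2p+1$.

The minimum principle gives $\operatorname{Im}H>0$ in $S$.

Now take the branch
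$$
\arg G_R=\arg u-\arg(u-R)+\arg(w-m^p)+\arg(w-R^p),
$$
with all four arguments in $(0,\pi)$. It is less than $2\pi$, since $\arg u<\arg(u-R)$. Along a ray $u=R+te^{i\vartheta}$ in $S$ it starts from $0$ and satisfies $t\,\partial_t\arg G_R=\operatorname{Im}H>0$. So it increases strictly within $(0,2\pi)$, which proves (b).

For (c), the functions $G_0$, $G_R$ and $f$ are real-analytic at $R$ with positive derivatives. Near $0$ we have $0<\operatorname{Im}w\le p|u|^p\arg u$, and so $-\arg u<\arg G_0<0$. Hence $0<\arg f<\arg u<\arg(u-R)<\pi$, which gives the stated signs. ∎

**Lemma 3.** *If a solution in $S$ has $J^0_n\le0$ and $J^R_n\le0$ for all $n$, then all these inequalities are strict.*

*Proof.* If $J^c_n=0$, then (7) gives
$$
\operatorname{Im}G_c(u_n)\ge0\ge\operatorname{Im}G_c(u_{n+1}),\tag{8}
$$
and $u_{n+1}-c=r(u_n-c)$ for some $r>0$.

If $c=0$, then $J^R_n=-R(r-1)\operatorname{Im}u_n\le0$, so $r\ge1$. Lemma 2(a) and (8) exclude $r>1$. If $c=R$, then $J^0_n=R(r-1)\operatorname{Im}u_n\le0$, so $r\le1$. Lemma 2(b) and (8) exclude $r<1$.

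In both cases $u_{n+1}=u_n$. Then both fluxes vanish at $n$, and (8) shows that $G_0(u_n)$ and $G_R(u_n)$ are real. Since $u_n$ and $u_n-R$ are linearly independent over $\mathbb R$, we get $f(u_n)=0$. This is impossible in $S$. ∎

For real fronts we need a linearized version of the flux conditions.

**Lemma 4.** *For a monotone front $\varphi$, the operator $L_+$ has at most one eigenvalue in $(-\infty,0]$, counted with multiplicity. If $0$ is an eigenvalue, its eigenvector $v$ can be chosen strictly positive, and then*
$$
\omega^c_n:=(\varphi_n-c)v_{n+1}-(\varphi_{n+1}-c)v_n<0\qquad(n\in\mathbb Z,\ c\in\{0,R\}).
$$

*Proof.* The function $f''(u)=pu^{p-1}[2(2p+1)u^p-(p+1)]$ changes sign once, from negative to positive, at a point $u_*\in(0,R)$. Let $\varphi_j\le u_*<\varphi_{j+1}$. Then $q_n\le f'(\varphi_n)$ for $n<j$, and $q_{n-1}\le f'(\varphi_n)$ for $n>j+1$. Also $q_j\le\max\{f'(\varphi_j),f'(\varphi_{j+1})\}$. So, for one choice of $k\in\{j,j+1\}$,
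$$
q_n\le f'(\varphi_n)\quad(n<k),\qquad q_{n-1}\le f'(\varphi_n)\quad(n>k).
$$
If $\xi_k=0$, then $\langle L_+\xi,\xi\rangle$ is the sum of the contributions of the parts of $\xi$ on $n<k$ and on $n>k$. By (3), we may apply (4) with $g_n=d_n$ to the first part and with $g_n=d_{n-1}$ to the second. This shows that $\langle L_+\xi,\xi\rangle>0$ unless $\xi=0$, and proves the first claim. A zero eigenvalue is therefore the lowest one, so its eigenvector has a strict sign.

Next,
$$
\omega^c_n-\omega^c_{n-1}=\kappa v_nh_c(\varphi_n),\qquad h_c(u)=(u-c)f'(u)-f(u),\qquad h_c'=(u-c)f''.
$$
The function $h_0$ decreases from $h_0(0)=0$ and then increases to $h_0(R)>0$. The function $h_R$ increases from $h_R(0)<0$ and then decreases to $h_R(R)=0$. So each is first negative and then positive on $(0,R)$. Hence $\omega^c_n$ first decreases and then increases. It tends to zero at both ends, so it is negative. ∎

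### 3.2 Far field

Let $\Sigma_\delta=\Sigma\cap\{|z|<\delta\}$, and define $\sigma\in(0,1)$ by $\sigma+\sigma^{-1}=2-\kappa\mu$.

**Lemma 5.** *For small $\delta$, locally uniformly in $(C,\mu)$, there are holomorphic self-maps $A$ of $\Sigma_\delta$ and $B$ of the disc $|z-R|<\delta$ with the following properties.*

*(a) They are real on the real axis, preserve the sign of $\operatorname{Im}z$, and depend analytically on $(C,\mu)$. We have $A(z)/z\to\sigma$ as $z\to0$ and $B(R)=R$. The derivatives $A'$ and $B'$ are close to constants in $(0,1)$.*

*(b) A sequence $(u_n)_{n\le k}$ in $\Sigma_\delta\cap\operatorname{cl}S$ solves (2) for $n<k$ if and only if $u_{n-1}=A(u_n)$ for $n\le k$. A sequence $(u_n)_{n\ge k}$ in the disc solves (2) for $n>k$ if and only if $u_{n+1}=B(u_n)$ for $n\ge k$.*

*(c) If $u_k\in S$, these half-orbits lie in $S$ and both of their fluxes are negative. If $0<u_k<R$, they are strictly increasing.*

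*Proof.* In the variables $w=u_n^p$ and $t=u_{n-1}/u_n$, the backward recurrence is
$$
(w,t)\mapsto\big(\hat w,\ 2+\kappa(\hat w^2-\hat w-\mu)-1/t\big),\qquad \hat w=wt^p.
$$
This map is holomorphic near its fixed point $(0,\sigma)$, whose multipliers are $\sigma^p<1$ and $\sigma^{-2}>1$. The local stable manifold is a holomorphic graph $t=\tau(w)$, real for real $w$ and analytic in the parameters. Set $A(z)=z\tau(z^p)$. The map $w\mapsto w\tau(w)^p$ is real, conformal and contracting near $0$, with positive derivative there. Hence $A$ preserves $\Sigma_\delta$ and $\Sigma_\delta\cap S$. The map $B$ is the graph of the local stable manifold of the forward recurrence at $(R,R)$. This gives (a) and the "if" parts of (b).

Two half-orbits as in (b) with the same value at $k$ have a difference $e$ with $e_k=0$ and $e_{n+1}+e_{n-1}=(2+\kappa a_n)e_n$. Here $a_n$ is an average of $f'$ over a segment near $0$ or $R$, so $\operatorname{Re}a_n$ is bounded below by a positive constant. Taking suprema gives $e=0$, which completes (b).

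For (c), sum (7) from $-\infty$ or from $+\infty$ and use Lemma 2(c). The real case follows from (a). ∎

In particular, every front approaches its limits exponentially, and $\varphi_{n-1}/\varphi_n\to\sigma$ as $n\to-\infty$.

Let $u$ be admissible. Choose $N$ so that $|u_n|<\delta/2$ for $n\le-N$ and $|u_n-R|<\delta/2$ for $n\ge N$. For $z$ near $z_0=u_{-N}$, and for nearby parameters, define a sequence $V(z)$ as follows. Put $V_{-N}=z$ and $V_{n-1}=A(V_n)$ for $n\le-N$. Continue forward by (2) up to $V_N$, and put $V_{n+1}=B(V_n)$ for $n\ge N$. Then
$$
-\frac C2\Delta V_n+f(V_n)=\frac C2D(z)\,\delta_{n,N},\tag{9}
$$
where the *splitting function* $D$ is holomorphic in $z$ and analytic in $(C,\mu)$. By Lemma 5(a), $V'=\partial_zV$ decays exponentially at both ends and $\partial_\mu V$ is bounded. By Lemma 5(b), every admissible sequence uniformly close to $u$ equals $V(z)$ for a zero $z$ of $D$.

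The *multiplicity* of $u$ is the order of the zero of $D$ at $z_0$. It is the intersection multiplicity of the unstable curve of $0$ with the stable curve of $R$. The recurrence is locally biholomorphic, so this number is independent of $N$ and of shifts.

For a monotone front, (9) gives $L_+V'=\frac C2D'(z_0)\delta_{n,N}$. If $D'(z_0)=0$, then $V'$ is a nonzero element of the kernel. Conversely, pairing with a positive kernel element from Lemma 4 gives $D'(z_0)=0$. Hence *a monotone front is nondegenerate if and only if its multiplicity is one.*

### 3.3 Compactness and persistence

**Lemma 6.** *Let $u^j$ be admissible at parameters converging to $(C,\mu)$, with $C>0$ and $-1/4<\mu<0$.*

*(a) If $u^j\to u$ pointwise, then $u\equiv0$, $u\equiv R$, or $u$ is admissible. In the last case the convergence is uniform.*

*(b) After shifts, a subsequence converges uniformly to an admissible sequence.*

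*Proof.* We may assume that the $u^j$ are all real or all in $S$. By Lemma 1, they are uniformly bounded, and a limit $u$ other than $0$ and $R$ lies in $S$ or in $(0,R)$.

*Case 1: $u$ lies in $S$.* By Lemma 3, $\arg u_n$ and $\arg(u_n-R)$ are strictly decreasing. Consider a pointwise limit of shifts of $u$ towards $+\infty$ or $-\infty$. It cannot lie in $S$, since it would have constant argument, contrary to Lemma 3. So all limit points of $u_n$ belong to $[0,R]$. For $n\ge0$ we have $\arg(u_n-R)\le\arg(u_0-R)<\pi$, which leaves only the limit $R$. For $n\le0$ we have $\arg u_n\ge\arg u_0>0$, which leaves only the limit $0$. Thus $u$ is admissible.

*Case 2: $u$ lies in $(0,R)$.* We first show that $u$ is nondecreasing. This is clear if the $u^j$ are real. Otherwise write
$$
\nabla u^j_n=s\,u^j_n+t\,(R-u_n^j)\qquad(s,t\in\mathbb R).
$$
The fluxes of $u^j$ are $J^0_n=-tR\operatorname{Im}u^j_n$ and $J^R_n=-sR\operatorname{Im}u^j_n$, so $s,t>0$. Hence $\operatorname{Re}\nabla u^j_n>0$ for large $j$, as required.

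The limits of $u$ at $\pm\infty$ are zeros of $f$. Suppose that one of them is $m$. Then, for any $L$ and for large $j$, $u^j$ is close to $m$ on $L+2$ consecutive sites. Put $y=\nabla u^j$ in the real case and $y=\operatorname{Im}u^j$ otherwise. After relabelling, $y>0$ and $\Delta y_k\le-\gamma y_k$ for $0<k<L$, where $\gamma=\kappa|f'(m)|/2$. Summation against $\sin(\pi k/L)$ gives $\gamma\le4\sin^2(\pi/2L)$, which is false for large $L$. So $u$ is a monotone front.

*Uniformity.* Let $u$ be admissible and $\epsilon>0$ small. Choose $k$ with $|u_n-R|<\epsilon$ for $n\ge k$. Suppose that, for infinitely many $j$, there is a first site $k_j\ge k$ with $|u^j_{k_j}-R|\ge\epsilon$. Then $k_j\to\infty$. A pointwise limit $\tilde u$ of $u^j_{\cdot+k_j}$ satisfies $|\tilde u_n-R|\le\epsilon$ for $n<0$ and $|\tilde u_0-R|\ge\epsilon$. It is neither $0$, nor $R$, nor admissible, a contradiction. The left end is treated in the same way. This proves (a).

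For (b), shift so that $n=0$ is the first site with $|u^j_n|\ge R/2$. A pointwise limit is then neither $0$ nor $R$, and (a) applies. ∎

**Lemma 7.** *Let $u$ be admissible. For parameters sufficiently close to those of $u$, every zero $z$ of $D$ sufficiently close to $z_0$ gives an admissible sequence $V(z)$.*

*Proof.* Suppose that $u$ is not real, or that both $u$ and $z$ are real. The finitely many strict inequalities required on $|n|\le N$ persist by continuity, and Lemma 5(c) supplies the rest.

It remains to consider a real $u=\varphi$ and zeros $z_j\to z_0$ with $\operatorname{Im}z_j>0$, at converging parameters. Since $D$ and $V_n$ are real on the real axis,
$$
0=\frac{\operatorname{Im}D(z_j)}{\operatorname{Im}z_j}\to D'(z_0),\qquad \frac{\operatorname{Im}V_n(z_j)}{\operatorname{Im}z_j}\to V_n'(z_0)=:v_n.
$$
Thus $L_+v=0$ and $v_{-N}=1$. By Lemma 4, $v>0$, and the fluxes of $V(z_j)$ satisfy $J^c_n/\operatorname{Im}z_j\to\omega^c_n<0$. For large $j$, the sequence $V(z_j)$ therefore lies in $S$ and has negative fluxes on $|n|\le N$. Lemma 5(c) again supplies the rest. ∎

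### 3.4 Anticontinuum limit

The real part of the next lemma is known for general bistable nonlinearities [5, 6]. We include the short proof together with the exclusion of nonreal solutions.

**Lemma 8.** *For fixed $\mu$ and small $C$, there are exactly two admissible sequences up to shifts. They are nondegenerate monotone fronts, tend to (5) as $C\to0$, and have $n(L_+)=0$ and $1$ respectively.*

*Proof.* Fix a small $\epsilon>0$. By (2) and Lemma 1, $f(u_n)=O(C)$. So, for small $C$, every $u_n$ is within $\epsilon$ of $0$, $m$ or $R$.

Suppose that $u$ lies in $S$, and put $y=\operatorname{Im}u>0$. At a site near $m$,
$$
y_{n+1}+y_{n-1}=\big(2+\kappa\operatorname{Im}f(u_n)/y_n\big)y_n<0,
$$
which is impossible. At all other sites $\Delta y_n>0$ by Lemma 2(c). This is incompatible with $y_n\to0$ at both ends. Hence $u$ is real.

If two consecutive sites were near $m$, then (3) would give $d_{n+1}+d_{n-1}<0$. So $u$ is $\epsilon$-close to one of the two sequences (5).

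For large $\kappa$, the function $g(u)=2u+\kappa f(u)$ satisfies $|g'|\ge4$ on each of the intervals $[0,\epsilon]$, $[m-\epsilon,m+\epsilon]$ and $[R-\epsilon,R]$. The image of each interval contains $[0,2R]$. For either sequence in (5), the equation $u_n=g^{-1}(u_{n-1}+u_{n+1})$ is therefore a contraction on the corresponding product of intervals.

The unique fixed point is bounded, convex on the sites near $0$, and concave on the sites near $R$. Hence it is a monotone front. Finally, $L_+$ differs by $O(C)$ from multiplication by $f'(u_n)$. These entries are bounded away from zero and are negative only at a site near $m$. ∎

### 3.5 Arbitrary coupling

**Proposition 9.** *For all $C>0$ and $-1/4<\mu<0$, the admissible sequences, counted up to shifts and with multiplicity, number exactly two.*

*Proof.* We first show that no splitting function vanishes identically. Fix the parameters, and let $Z$ be the set of $z\in\Sigma_\delta$ for which some admissible $u$ has $u_0=z$ and $u_{n-1}=A(u_n)$ for $n\le0$. This set is closed in $\Sigma_\delta$ by Lemma 6.

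At an accumulation point of $Z$, the corresponding sequences converge uniformly by Lemma 6. The zeros of the splitting function then accumulate, so it vanishes identically. By Lemma 7 and $A'\ne0$, a neighbourhood of the point lies in $Z$. The accumulation points of $Z$ thus form an open and closed subset of the connected set $\Sigma_\delta$.

If some splitting function vanished identically, this subset would be nonempty by Lemma 7, and so $Z=\Sigma_\delta$. Letting $z\to(\delta/2)e^{i\pi/p}$ within $S$ would produce a bounded solution in $\operatorname{cl}S$ with $u_0=(\delta/2)e^{i\pi/p}$. This contradicts Lemma 1.

Hence admissible sequences are isolated and have finite multiplicity. By Lemma 6(b), there are finitely many up to shifts. Let $\nu(C,\mu)$ be their total multiplicity.

Around each corresponding zero $z_0$, choose a small closed disc containing no other zero of $D$. By Rouché's theorem, the number of zeros in the disc is unchanged at nearby parameters. By Lemma 7, they all give admissible sequences. These are not shifts of one another, because the shifts of the finitely many original sequences are uniformly separated. By Lemma 6(b), there are no other admissible sequences at nearby parameters.

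So $\nu$ is locally constant on a connected parameter set. Lemma 8 gives $\nu=2$. ∎

Nonreal admissible sequences come in conjugate pairs. At every parameter value there are therefore exactly three possibilities: two nondegenerate monotone fronts, one monotone front of multiplicity two, or no monotone front.

## 4. Onsite and intersite fronts

### 4.1 $\mu=\mu_M$

Here $W\ge0$, and its only zeros on $[0,\infty)$ are the double zeros $0$ and $R$. We first construct a minimizer of $E$ on $X$.

Replacing $\psi$ by $\rho=\min\{|\psi|,R\}$ does not increase $E$. Next, keep the site $0$, the sites $n>0$ where $\rho$ attains a new strict maximum as one moves right, and the sites $n<0$ where it attains a new strict minimum as one moves left. Delete the other sites and relabel. If only finitely many sites remain on one side, the last value is $R$ or $0$, and we continue by that constant. Each new difference is no larger than the old difference leading to its outer endpoint. So the result is nondecreasing, and $E$ has dropped by at least the sum of $W$ over the deleted sites.

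We may thus take a nondecreasing minimizing sequence with $\rho_0\le m\le\rho_1$. By Fatou's lemma, a pointwise limit $\varphi$ has energy at most $\inf E$. Its limits at $\pm\infty$ are zeros of $W$, so they are $0$ and $R$, and $\varphi\in X$. Hence $\varphi$ is a minimizer, and by Lemma 1 it is a monotone front.

For any minimizer $\psi$, the modulus $|\psi|$ is also a minimizer, and hence a front. It is monotone, since otherwise the deletion would strictly lower $E$. The equality $E(\psi)=E(|\psi|)$ forces a constant phase.

Suppose that $\varphi$ is degenerate. By Proposition 9, $D$ has a zero of order exactly two at $z_0$. For real $z$, (9) gives
$$
\frac{d}{dz}E(V(z))=C\,D(z)\,V_N'(z),
$$
and $V_N'(z_0)>0$ by Lemma 4. So $E(V(z))$ is strictly monotone near $z_0$, which contradicts minimality. By Proposition 9, there are therefore exactly two monotone fronts, and both are nondegenerate.

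Simple zeros of $D$ depend continuously on $C$. Together with Lemma 6, this shows that the two fronts form two branches over $(0,\infty)$. Since $L_+$ stays invertible, $n(L_+)$ is constant on each branch. Lemma 8 identifies the limits (5) and the indices $0$ and $1$. A minimizer has $L_+\ge0$, so it is $\varphi^{\rm in}$.

### 4.2 Continuum limit

Put $h=\sqrt{2/C}$. Shift either front so that $\varphi_0\le m/2<\varphi_1$, and interpolate linearly in $x=hn$. The interpolants are bounded, and their slopes change by $O(h)$ from one cell to the next. As $h\to0$, a subsequence therefore converges locally uniformly to a nondecreasing solution of $\varphi''=f(\varphi)$ with $\varphi(0)=m/2$.

This solution joins $0$ to $m$ or $R$, and it satisfies $(\varphi')^2=W(\varphi)$. Since $W(m)>0$, it is a translate of (6). Monotonicity makes the convergence uniform. This completes the proof of Theorem 1. ∎

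### 4.3 $\mu\ne\mu_M$

Fix $C$, and let $I$ be the set of $\mu\in(-1/4,0)$ for which a monotone front exists. By Lemma 6, $I$ is relatively closed.

*The set $I$ is an interval.* Let $\mu_1<\mu<\mu_2$, with monotone fronts $\varphi^1,\varphi^2$ at $\mu_1,\mu_2$. Both $\sigma$ and $R$ increase with $\mu$. Hence $\varphi^1_n/\varphi^2_n\to0$ as $n\to-\infty$, and after a shift $\varphi^1\le\varphi^2$ everywhere.

For small $\epsilon$, the map $Tu=u+\epsilon(\Delta u-\kappa f(u))$, taken at the parameter $\mu$, preserves order between these two sequences. It commutes with shifts, so it also preserves monotonicity. Since $f$ decreases with $\mu$, we have $T\varphi^1\ge\varphi^1$ and $T\varphi^2\le\varphi^2$. The iterates of $\varphi^1$ thus increase to a nondecreasing solution between $\varphi^1$ and $\varphi^2$. Its left limit is $0$. Its right limit is a zero of $f$ that is at least $R(\mu_1)>2^{-1/p}>m$, so it is $R$. Hence $\mu\in I$.

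*The set $I$ stays away from $-1/4$ and $0$.* For a monotone front, let $k$ be the last site with $\varphi_k<m$. By (2), $d_k=\max_nd_n$ and $\kappa|f(\varphi_n)|\le d_k$ for all $n$. Equation (2) at the sites $k$ and $k+1$ gives
$$
d_k\le m+\kappa\max_{[0,m]}|f|,\qquad d_k\le R-m+\kappa\max_{[m,R]}|f|.
$$
So $d_k\to0$ along any sequence of fronts with $\mu\to0$ or $\mu\to-1/4$. Some site is within $d_k$ of $R/2$, and it follows that $f(R/2)\to0$. This is false in both limits. Thus $I=[\mu_-,\mu_+]\subset(-1/4,0)$.

*Degenerate fronts are folds.* At a degenerate front, $D=D'=0$ and $D''\ne0$ by Proposition 9. Differentiate (9) in $\mu$ and pair with the positive, exponentially decaying kernel element $v$. This gives
$$
\frac C2\,v_N\,\partial_\mu D=-\sum_n\varphi_nv_n<0.
$$
So $D$ has two nearby real zeros on one side of this value of $\mu$, and a nonreal pair on the other side. By Lemma 7 and Proposition 9, these account for all admissible sequences. The value of $\mu$ is therefore an endpoint of $I$.

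Conversely, a nondegenerate front persists in $\mu$, so it occurs only at interior points of $I$. In particular, $\mu_M$ is interior. The indices on $(\mu_-,\mu_+)$ follow by continuation from $\mu_M$. This proves Theorem 2. ∎

## 5. Stability

In this section $\varphi$ is any front, and we prove Theorem 3.

### 5.1 Linear stability

By (4) with $g=\varphi$, we have $L_-\ge0$. Its kernel is trivial, because $\varphi\notin\ell^2$. Hence $P=L_-^{1/2}$ is injective and has dense range.

We have $\mathcal L^2=-\operatorname{diag}(L_-L_+,L_+L_-)$. Both products have the same nonzero spectrum as the bounded self-adjoint operator $PL_+P$, including the multiplicities of isolated eigenvalues. The negative spectral subspace of $PL_+P$ has dimension at most $n(L_+)$, by injectivity of $P$. It has dimension at least $n(L_+)$, by density of the range. Since $\mathcal L$ is similar to $-\mathcal L$, part (a) follows.

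This recovers the count of unstable eigenvalues in [3, Theorem 1], without the kernel hypothesis made there.

### 5.2 Orbital stability

For $\psi(0)\in X$, the right-hand side of (1) is a locally Lipschitz map from $\psi(0)+\ell^2$ to $\ell^2$. The estimate $\partial_t|\psi_n|\le\frac C2(|\psi_{n-1}|+|\psi_{n+1}|)$, and its time reversal, give $\sup_n|\psi_n(t)|\le e^{C|t|}\sup_n|\psi_n(0)|$. So the solution is global.

The relative energy
$$
\mathcal E(\psi)=\sum_n\Big[\frac C2\big(|\nabla\psi_n|^2-|\nabla\varphi_n|^2\big)+W(|\psi_n|)-W(\varphi_n)\Big]
$$
converges absolutely on $X$. It is a $C^1$ Hamiltonian for (1) on $\psi(0)+\ell^2$, and is therefore conserved.

As in the continuous problem [10], we split off the quadratic form of $L_-$,
$$
Q(\xi)=\sum_n\Big[\frac C2|\nabla\xi_n|^2+\frac{f(\varphi_n)}{\varphi_n}|\xi_n|^2\Big]=\frac C2\sum_n\varphi_n\varphi_{n+1}|\nabla(\xi/\varphi)_n|^2.
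$$
The identity (4) extends to $\|\xi\|_*<\infty$, since $|\xi_n|^2=O(n)$ while $\nabla\varphi_n$ and $f(\varphi_n)$ decay exponentially as $n\to\infty$. We claim that
$$
Q(\xi)\le K\|\xi\|_*^2,\qquad \|\xi\|_*^2\le K\big(Q(\xi)+|\xi_0|^2\big).\tag{10}
$$
The first bound follows from the same decay. For the second, put $y=\xi/\varphi$ and $a_n=\varphi_n|\nabla y_n|$, so that $\|a\|^2\le KQ(\xi)$. For $n\le k\le0$ we have $\varphi_n/\varphi_k\le K\gamma^{k-n}$ with some $\gamma<1$. Hence
$$
|\xi_n|\le\varphi_n|y_0|+K\sum_{k=n}^{-1}\gamma^{k-n}a_k\qquad(n\le0),
$$
and Young's inequality controls the left half-line. For $n\ge0$, use $\nabla\xi_n=\varphi_{n+1}\nabla y_n+y_n\nabla\varphi_n$, together with $|y_n|\le|y_0|+K\sqrt n\,\|a\|$. This proves (10).

Let $\eta=|\psi|-\varphi$ and $\xi=\psi-e^{i\theta}\varphi$, for any $\theta$. The second expression for $Q$ shows that $Q(\xi)=Q(\psi)$ and $Q(\eta)=Q(|\psi|)$. Consequently
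$$
\mathcal E(\psi)=\mathcal E(\varphi+\eta)+Q(\xi)-Q(\eta),\qquad Q(\xi)\ge Q(\eta)\ge0.\tag{11}
$$
Since $f'$ is locally Lipschitz on $[0,\infty)$,
$$
\mathcal E(\varphi+\eta)=\langle L_+\eta,\eta\rangle+O(\|\eta\|^3).
$$
Under the hypotheses of (b), this is comparable to $\|\eta\|^2$ when $\|\eta\|$ is small.

Taking $\theta=0$ in (11) gives $\mathcal E(\psi)\le K\operatorname{dist}(\psi,\varphi)^2$. Taking instead $\theta=\arg\psi_0$, we have $|\xi_0|=|\eta_0|$, and (11) gives
$$
\|\eta\|^2\le K\mathcal E(\psi),\qquad Q(\xi)\le\mathcal E(\psi)+K\|\eta\|^2.
$$
By (10), $\operatorname{dist}(\psi,e^{i\theta}\varphi)^2\le K\mathcal E(\psi)$ whenever $\|\eta\|$ is small. Since $\mathcal E$ is conserved and $\eta(t)$ is continuous in $\ell^2$, this smallness persists for all time. This proves (b).

### 5.3 Orbital instability

Write $\psi=\varphi+\xi$, identifying $\xi\in\ell^2$ with its real and imaginary parts. Then $\dot\xi=\mathcal L\xi+\mathcal N(\xi)$ with $\mathcal N(0)=0$. Since $p\ge1$, near zero we have
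$$
\|\mathcal N(\xi)-\mathcal N(\tilde\xi)\|\le K(\|\xi\|+\|\tilde\xi\|)\|\xi-\tilde\xi\|.
$$
Let $\lambda>0$ be the largest real eigenvalue of $\mathcal L$, with real eigenvector $\zeta$. By (a), $\|e^{t\mathcal L}\|\le Ke^{3\lambda t/2}$ for $t\ge0$. For sufficiently negative $t_0$, the equation
$$
\xi(t)=e^{\lambda t}\zeta+\int_{-\infty}^te^{(t-s)\mathcal L}\mathcal N(\xi(s))\,ds
$$
is a contraction on a ball in the norm $\sup_{t\le t_0}e^{-\lambda t}\|\xi(t)\|$. Its solution satisfies $\xi(t)=e^{\lambda t}\zeta+O(e^{2\lambda t})$.

Thus $\operatorname{dist}(\psi(t),\varphi)\to0$ as $t\to-\infty$, while $\xi(t_0)\neq0$. The state $\psi(t_0)$ is not a phase rotation of $\varphi$, since $(e^{i\theta}-1)\varphi\in\ell^2$ only if $e^{i\theta}=1$. It therefore has positive distance from the orbit of $\varphi$, and it is reached from data arbitrarily close to $\varphi$. This proves (c). ∎

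## 6. Quadratic-cubic and cubic-quintic nonlinearities

For $p=1$ we have $\mu_M=-2/9$, $m=1/3$ and $R=2/3$. At the Maxwell point, the reflection $\varphi_n\mapsto2/3-\varphi_{-n}$ preserves monotone fronts and their indices. By Theorem 1, it maps each front to a shift of itself, and this shift is constant along each branch. Hence, for every $C$, the fronts can be labelled so that
$$
\varphi^{\rm on}_0=\tfrac13,\qquad \varphi^{\rm in}_0+\varphi^{\rm in}_1=\tfrac23 .
$$
The unstable eigenvalue of the onsite front falls below the numerical resolution of [3] at $C\approx0.56$. Theorems 1 and 3 show that it is present for every finite $C$.

For $p=2$ we have $\mu_M=-3/16$, $m=1/2$ and $R=\sqrt3/2$. The reflection symmetry is absent, and the names onsite and intersite refer to the limits (5). The proofs do not use symmetry, so the count and the stability alternative are the same.

In both cases the Peierls–Nabarro barrier $E(\varphi^{\rm on})-E(\varphi^{\rm in})$ and the pinning width $\mu_+-\mu_-$ are strictly positive for every $C$.

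## 7. Conclusion

We have classified the monotone fronts of the DNLS equation with competing nonlinearities $-|\psi|^p\psi+|\psi|^{2p}\psi$, $p\ge1$, over the whole bistable parameter range. Inside the pinning interval there are exactly two, and their nonlinear stability is the same at every coupling. In particular, no exchange of stability and no additional monotone branch occurs between the anticontinuum and continuum limits.

The results do not give the size of the exponentially small eigenvalue, and they do not address asymptotic stability. Nonmonotone fronts are covered by Theorem 3 but are not counted. Extending the count to other pairs of powers, such as the cubic-quartic pair, would require a replacement for the sector $S$ and for Lemma 2.

## References

1. P. G. Kevrekidis, *The Discrete Nonlinear Schrödinger Equation*, Springer, 2009.
2. D. S. Petrov and G. E. Astrakharchik, Ultradilute low-dimensional liquids, *Phys. Rev. Lett.* 117 (2016), 100401.
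3. F. T. Adriano and H. Susanto, Maxwell fronts in the discrete nonlinear Schrödinger equations with competing nonlinearities, *Stud. Appl. Math.* 156 (2026), e70191; arXiv:2603.06045.
4. M. Chugunova and D. Pelinovsky, Count of eigenvalues in the generalized eigenvalue problem, *J. Math. Phys.* 51 (2010), 052901.
5. J. P. Keener, Propagation and its failure in coupled systems of discrete excitable cells, *SIAM J. Appl. Math.* 47 (1987), 556–572.
6. J. Hesoun, P. Stehlík and J. Volek, Characterization of spatial topological chaos for bistable lattice equation, arXiv:2609.25868.
7. J. J. Bramburger and B. Sandstede, Spatially localized structures in lattice dynamical systems, *J. Nonlinear Sci.* 30 (2020), 603–644.
8. A. D. Dean, P. C. Matthews, S. M. Cox and J. R. King, Orientation-dependent pinning and homoclinic snaking on a planar lattice, *SIAM J. Appl. Dyn. Syst.* 14 (2015), 481–521.
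9. I. Baldomá, D. Gil-Rams and P. Martín, Splitting of separatrices in generalized standard maps, arXiv:2611.19842.
10. J. Holmer, P. G. Kevrekidis and D. E. Pelinovsky, Orbital stability of kinks in the NLS equation with competing nonlinearities, arXiv:2512.08840.
11. H. J. Hupkes, D. Pelinovsky and B. Sandstede, Propagation failure in the discrete Nagumo equation, *Proc. Amer. Math. Soc.* 139 (2011), 3537–3551.
12. J. Hesoun, P. Stehlík and J. Volek, Collapse of propagation failure and explicit traveling waves for bistable lattice equations, arXiv:2611.37696.
13. S. Ushiki, Sur les liaisons-cols des systèmes dynamiques analytiques, *C. R. Acad. Sci. Paris Sér. A* 291 (1980), 447–449.
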